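\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\qf}[1]{{\langle{#1}\rangle}}
\newcommand{\pf}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\fSB}[1]{\mathcal{F}(#1)}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}
\newtheorem{remarks}[lem]{Remarks}

\title[Generically Pfister involutions of degree $16$]{A direct
  construction of generically Pfister involutions that are not totally
  decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

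\begin{document}

\begin{abstract}
Qu\'eguiner-Mathieu and Tignol have shown that an orthogonal involution
on a central simple algebra of degree~$16$ and index~$4$ or $8$ may be
adjoint to a Pfister form over the function field of the Severi--Brauer
variety, and yet fail to be totally decomposable over every odd-degree
extension of the center. We give a short, self-contained proof of this
theorem for both values of the index. The Pfister property follows from
one identity in the Witt ring. A total decomposition is ruled out by a
positivity argument, combined with a count of degrees modulo~$4$ on a
conic. Neither gauges nor previously known counterexamples are needed.
\end{abstract}

\maketitle

\section{Introduction}

Tensor products of quaternion algebras with involution, which are called
\emph{totally decomposable}, play among algebras with involution the
part that Pfister forms play among quadratic forms. Becher~\cite{Becher}
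proved that a totally decomposable orthogonal involution becomes adjoint
to a Pfister form over each splitting field of the underlying
algebra~$A$, in particular over the function field $\fSB A$ of its
Severi--Brauer variety. Bayer-Fluckiger, Parimala and
Qu\'eguiner-Mathieu~\cite[\S2.4]{BPQ} had asked about the converse:

\begin{question}
  If an orthogonal involution on $A$ is adjoint to a Pfister form over
  $\fSB A$, must it be totally decomposable?
\end{question}

This is so in degree at most $8$, see~\cite[Prop.~2.10]{BPQ}, and in
index at most $2$, see~\cite{Becher}. The main result of
Qu\'eguiner-Mathieu and Tignol in~\cite{QT} is that it fails in
degree~$16$; see Theorem~\ref{main.thm} below. Their proof has two
parts. It takes from~\cite[Ex.~4.2 and 4.3]{QTdeg8} two nonisomorphic
involutions of degree~$8$ that become adjoint to the same Pfister form
over $\fSB A$; these examples were obtained by means of triality. It
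then shows that the generic sum of the two involutions, in the sense
of~\cite{QTouter}, is not totally decomposable. This second part relies
on residues of hermitian forms, on the theory of gauges, and on the
theorem that a totally decomposable involution is anisotropic or
hyperbolic.

Here we replace both parts by direct arguments. The involution is given
by a diagonal matrix of size~$2$ over a product of three quaternion
algebras, the only valuations that occur are on commutative fields, and
the arithmetic input is proved in full.

Several ideas come from earlier work. From~\cite{QT} we keep the plan of
deriving from a total decomposition a similarity factor of odd value,
and our example of index~$4$ is again a generic sum. Building algebras
from a multiquadratic extension and indeterminates is the method of
Amitsur, Rowen and Tignol~\cite{ART}, who also gave the first example of
a Brauer class of exponent~$2$ that is split by a triquadratic extension
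but does not decompose along it. Lemma~\ref{conic.lem} provides one more
such class. The use of conics for this purpose is due to
Sivatski~\cite{Siv1,Siv2}, and our triquadratic extension is a variant
of the one in~\cite[Rem.~5.4]{STW}. None of the results of these papers
is used in the proof.

\subsection{Notations}

All the fields in our constructions have characteristic~$0$, and
involutions are of the first kind. We follow~\cite{KMRT} for involutions
and~\cite{Lam} for quadratic forms, and write $\pf a=\qf{1,-a}$. The
Witt ring of a field $L$ is denoted by $W(L)$, and the powers of its
fundamental ideal by $I^nL$. Besides textbook facts on quaternion
algebras, orderings and valuations, we need two classical results.
\begin{enumerate}
\item[(A)] If the adjoint involution of an $8$-dimensional form over $L$
  is totally decomposable, then the form has trivial discriminant and
  Clifford invariant~\cite[(42.11)]{KMRT}, and therefore lies in $I^3L$.
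\item[(B)] A $16$-dimensional form in $I^4L$ is similar to a Pfister
  form~\cite[Ch.~X, Th.~5.6]{Lam}. Its adjoint involution is then
  totally decomposable.
\end{enumerate}

\subsection{Synopsis}

The statement to be proved is the following.

\begin{thm}[{\cite[Th.~1.3]{QT}}]
  \label{main.thm}
  For each $d\in\{4,8\}$, there is a central simple algebra with
  orthogonal involution $(A,\sigma)$ over a field $F$ such that
  \begin{enumerate}
  \item[(i)] $\deg A=16$ and $\ind A=d$;
  \item[(ii)] $\sigma_{\fSB A}$ is totally decomposable;
  \item[(iii)] there is no odd-degree field extension $K$ of $F$
    (including $K=F$) for which $\sigma_K$ is totally decomposable.
  \end{enumerate}
\end{thm}

In Section~\ref{family.section} we define a family of involutions of
degree~$16$. All of them satisfy~(ii), by Proposition~\ref{pfister.prop},
and Proposition~\ref{obstruction.prop} reduces~(iii) to a statement on
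quaternion algebras. In Section~\ref{examples.section} we check this
statement for two members of the family. The theorem results from
Example~\ref{four.ex} for $d=4$ and from Example~\ref{eight.ex} for
$d=8$.

\section{A family of generically Pfister involutions}
\label{family.section}

In this section, $k$ is an ordered field and $a_1$, $a_2$, $a_3$,
$\lambda\in k$ satisfy $a_1,a_2,a_3>0$ and $\lambda<0$. Consider the
\'etale algebra
\[
  N=k[\alpha_1]\otimes_k k[\alpha_2]\otimes_k k[\alpha_3],
  \qquad \alpha_r^2=a_r,
\]
of dimension~$8$. Let $G\simeq(\mz/2\mz)^3$ be the group of
automorphisms of $N$ that change the signs of the $\alpha_r$, and let
$\iota\in G$ change the sign of $\alpha_3$ only. The algebra $N$ is a
product of copies of the real field
$N_0=k(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$, and we fix a projection
$N\to N_0$. Quaternion algebras and quadratic forms over $N$ are
understood factor by factor.

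Our last datum is an element $f\in k[\alpha_3]^\times$ such that
\begin{equation}
  \label{eq:f}
  \text{$f$ is a sum of two squares in $N[\sqrt\lambda]$.}
\end{equation}
Over $N[\sqrt\lambda]$, the quaternion algebra $(-\lambda,f)$ is
isomorphic to $(-1,f)$, hence split. We may therefore choose
$m\in N^\times$ with
\begin{equation}
  \label{eq:m}
  (\lambda,m)_N\simeq(-\lambda,f)_N.
\end{equation}

Let $F=k((x_1))((x_2))((x_3))$ and
\[
  D=(a_1,x_1)_F\otimes(a_2,x_2)_F\otimes(a_3,x_3)_F.
\]
The $r$-th factor is generated by $\alpha_r$ and an element $j_r$ with
$j_r^2=x_r$ and $j_r\alpha_r=-\alpha_rj_r$. It has an orthogonal
involution that fixes $\alpha_r$ and $j_r$; let $\gamma$ be the tensor
product of these three involutions. For $g\in G$, let $j_g$ be the
product of the $j_r$ for which $g(\alpha_r)=-\alpha_r$, and put
$x_g=j_g^2$. Thus $j_\iota=j_3$, and
\[
  D=\bigoplus_{g\in G}j_g(N\otimes_kF),\qquad
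  j_gn=g(n)j_g,\quad \gamma(j_g)=j_g,\quad \gamma(n)=n
  \quad\text{for $n\in N$.}
\]
If $N$ is a field, then $D$ is the division algebra of iterated twisted
Laurent series in $j_1$, $j_2$, $j_3$ over $N$, so $\ind D=8$. If
$a_3=1$ and $[N_0:k]=4$, the third factor is split, and the product of
the first two is a division algebra for the same reason, so $\ind D=4$.

The algebra with orthogonal involution of degree~$16$ that we study is
\[
  A=M_2(D),\qquad \sigma(T)=\Delta^{-1}\gamma(T)^t\Delta,
  \qquad\text{where }\Delta=\diag(m,-\lambda m).
\]

\begin{prop}
  \label{pfister.prop}
  The involution $\sigma$ is adjoint to a Pfister form over every
  splitting field $L$ of $A$. In particular, $\sigma_{\fSB A}$ is
  totally decomposable.
\end{prop}

\begin{proof}
  Write $D_L=\End_LV$, so that $\gamma_L$ is adjoint to a symmetric
  bilinear form $\beta$ on $V$. For $n\in N^\times$, the form
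  $\beta_n(w,w')=\beta(w,nw')$ is symmetric, and its adjoint involution
  is $y\mapsto n^{-1}\gamma(y)n$. For $n=1$ and $n=f$ this involution
  preserves the three factors of $D$, because $f$ lies in the third one.
  So $\beta$, $\beta_f\in I^3L$ by~(A). Moreover, $\sigma_L$ is adjoint
  to the form $\pf\lambda\beta_m$ on $V^2$.

  By~\eqref{eq:m}, some matrix in $\GL_4(N)$ is an isometry between the
  norm forms $\qf{1,-\lambda,-m,\lambda m}$ and
  $\qf{1,\lambda,-f,-\lambda f}$. Since $N$ is commutative and consists
  of self-adjoint operators, the same matrix, acting on $V^4$, is an
  isometry
  \[
    \pf\lambda\beta\perp-\pf\lambda\beta_m\simeq
    \pf{-\lambda}\beta\perp-\pf{-\lambda}\beta_f.
  \]
  Hence, in $W(L)$,
  \[
    \pf\lambda\beta_m=\pf\lambda\beta-\pf{-\lambda}\beta
    +\pf{-\lambda}\beta_f\in I^4L.
  \]
  The form on the left has dimension~$16$, so~(B) applies.
\end{proof}

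A total decomposition of $\sigma$, on the other hand, restricts the norm
$f\iota(f)\in k^\times$.

\begin{prop}
  \label{obstruction.prop}
  If $\sigma$ is totally decomposable over some odd-degree extension $K$
  of $F$, then there exists $c\in k^\times$ such that
  $(-\lambda,f\iota(f))_{N_0}\simeq(\lambda,c)_{N_0}$.
\end{prop}

\begin{proof}
  The henselian valuation on $F$ with residue field $k$ and value group
  $\mz^3$ extends to a valuation $v$ on $K$, with residue field $k'$ and
  value group $\Gamma$, say. Both $[k':k]$ and $(\Gamma:\mz^3)$ are odd,
  since their product is $[K:F]$. In particular, the values $v(x_g)$ for
  $g\in G$ are pairwise distinct modulo $2\Gamma$. The field
  $K'=N_0\otimes_kK$ is an unramified extension of $K$, with residue
  field $N_0\otimes_kk'$.

  Extend the ordering of $k$ to $F$ so that $x_1,x_2,x_3>0$. It extends
  further to $K$ because $[K:F]$ is odd, and to $K'$ because
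  $a_1,a_2,a_3>0$. As units with residue $1$ are squares, we have
  \begin{equation}
    \label{eq:convex}
    v(y+y')=\min\bigl(v(y),v(y')\bigr)
    \qquad\text{for $y,y'\geq0$ in $K'$.}
  \end{equation}
  For every $g\in G$ the image of $g(m)$ in $N_0$ is positive. Indeed,
  $\lambda<0$, and $(\lambda,g(m))\simeq(-\lambda,g(f))$ splits over a
  real closure of $K'$.
  \smallbreak

  \noindent\textbf{Step 1: Similarity factors are positive.}
  Suppose $T\in A_K$ satisfies $\sigma(T)T=\mu\in K^\times$. The upper
  left entry of the equation $\gamma(T)^t\Delta T=\mu\Delta$ reads
  \[
    \gamma(T_{11})mT_{11}-\lambda\gamma(T_{21})mT_{21}=\mu m.
  \]
  Write $T_{11}=\sum j_gu_g$ and $T_{21}=\sum j_gu'_g$ with
  $u_g,u'_g\in N\otimes_kK$. Comparing the components in $N\otimes_kK$
  and projecting to $K'$, we get
  \begin{equation}
    \label{eq:mu}
    \mu m=\sum_{g\in G}x_g\,g(m)\,(u_g^2-\lambda u_g'^2)
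    \qquad\text{in $K'$.}
  \end{equation}
  No term on the right is negative, hence $\mu>0$.
  \smallbreak

  \noindent\textbf{Step 2: Some similarity factor has value $v(x_3)$.}
  An involution on a quaternion algebra acts by signs on a suitable
  quaternion basis $1,i,j,ij$, see~\cite[(2.21)]{KMRT}. Multiplying such
  bases of the four factors of $(A,\sigma)_K$, we obtain a basis $(T_s)$
  of $A_K$ with
  \[
    \sigma(T_s)T_s=\mu_s\in K^\times
    \qquad\text{and}\qquad
    \Trd\bigl(\sigma(T_s)T_{s'}\bigr)=0\quad\text{for $s\neq s'$.}
  \]
  Expand $J=\diag(j_3,j_3)$ as $\sum c_sT_s$ with $c_s\in K$. Since
  $\sigma(J)J$ is the scalar matrix with entry
  $m^{-1}j_3mj_3=x_3\iota(m)m^{-1}$, taking reduced traces yields
  \[
    16\sum_sc_s^2\mu_s=2x_3\Tr_{N/k}\bigl(\iota(m)m^{-1}\bigr).
  \]
  The trace on the right is the sum of the positive elements
  $g\iota(m)/g(m)$, so it lies in $k^\times$. By Step~1
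  and~\eqref{eq:convex}, there is an index $s$ with
  $v(c_s^2\mu_s)=v(x_3)$.
  \smallbreak

  \noindent\textbf{Step 3: Taking residues.}
  Apply~\eqref{eq:mu} to $T=c_sT_s$, so that $v(\mu)=v(x_3)$.
  By~\eqref{eq:convex}, the term indexed by $g$, if nonzero, has value
  \[
    v(x_g)+2\min\bigl(v(u_g),v(u'_g)\bigr)\in v(x_g)+2\Gamma.
  \]
  The least of these values is $v(x_3)$, and it can only be attained for
  $g=\iota$. Therefore $u_\iota$ and $u'_\iota$ are integral, and
  dividing by $x_3$ and taking residues gives
  \[
    c'm=\iota(m)\bigl(\overline{u_\iota}^{\,2}
    -\lambda\overline{u'_\iota}^{\,2}\bigr)
    \qquad\text{in $N_0\otimes_kk'$,}
  \]
  where $c'\in k'^\times$ is the residue of $\mu/x_3$. Thus
  $(\lambda,m\iota(m))\simeq(\lambda,c')$ over $N_0\otimes_kk'$. As
  $[k':k]$ is odd, the corestriction to $N_0$ yields
  $(\lambda,m\iota(m))\simeq(\lambda,c)$ over $N_0$, where $c\in k^\times$
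  is the norm of $c'$. Finally,
  $(\lambda,m\iota(m))\simeq(-\lambda,f\iota(f))$ by~\eqref{eq:m} and its
  image under $\iota$.
\end{proof}

\section{Examples of index $4$ and $8$}
\label{examples.section}

We now look for data that satisfy~\eqref{eq:f} but not the conclusion of
Proposition~\ref{obstruction.prop}. Let $k=\mq(X,Y)$ be the rational
function field in two indeterminates, and put
\[
  \lambda=-(X^2+Y^2),\qquad a_1=3(1-\lambda),\qquad
  a_2=3\lambda(\lambda-4).
\]
Then $\lambda<0$ and $a_1,a_2>0$ for every ordering of $k$. Let
$M=k(\sqrt{a_1},\sqrt{a_2})$ and $E=M(\sqrt\lambda)$. Since $a_1$, $a_2$
are nonconstant, squarefree and coprime in $\mq[X,Y]$, we have
$[M:k]=4$. Since $M$ is real, we have $[E:k]=8$.

\begin{lem}
  \label{conic.lem}
  \begin{enumerate}
  \item[(a)] $X$ is a sum of two squares in $E$.
  \item[(b)] There is no $c\in k^\times$ such that
    $(-\lambda,X)_M\simeq(\lambda,c)_M$.
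  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The field $E$ contains elements $r$, $p$, $q$ with $r^2=\lambda$,
  $p^2=(\lambda-4)/3$ and $q^2=(1-\lambda)/3$. They satisfy
  $X^2+r^2+Y^2=r^2+p^2+4q^2=p^2+1+q^2=0$, that is,
  \[
    2Xr=(X+r)^2+Y^2,\qquad 2rp=(r+p)^2+(2q)^2,\qquad 2p=(p+1)^2+q^2.
  \]
  The product of these three elements and of $2=1^2+1^2$ is
  $X(4rp)^2$, and a product of sums of two squares is a sum of two
  squares.

  (b) Regard $k$ as the function field of the projective conic $C$ over
  $k_0=\mq(\lambda)$ with affine equation $X^2+Y^2+\lambda=0$. For a
  closed point $P$ of $C$, we first show:
  \begin{equation}
    \label{eq:degrees}
    \text{$\deg P$ is even, and $4\mid\deg P$ if $\lambda$ is a square
      in $k_0(P)(\sqrt{a_1},\sqrt{a_2})$.}
  \end{equation}
  The form $\qf{1,1,\lambda}$ is isotropic over $k_0(P)$, so $k_0(P)$
  has no ordering with $\lambda>0$. Orderings extend along odd-degree
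  extensions, hence $k_0(P)$ has even degree over any intermediate field
  that has such an ordering. This applies to $k_0$, which proves the
  first claim. In the situation of the second claim, $k_0(P)$ contains
  $\sqrt\delta$ for one of the elements
  \[
    \delta=\lambda,\quad\lambda a_1,\quad\lambda a_2,\quad\lambda a_1a_2,
  \]
  none of which is a square in $k_0$. These polynomials in $\lambda$ are
  positive at $\lambda=\frac12$, $\frac12$, $5$, $2$ respectively.
  Mapping $\lambda$ to a nearby transcendental number embeds
  $k_0(\sqrt\delta)$ into $\mathbb R$ with $\lambda>0$. So $k_0(P)$ has
  even degree over $k_0(\sqrt\delta)$, and~\eqref{eq:degrees} follows.

  The divisor of $X$ is $P_0-P_\infty$, where $P_0$ and $P_\infty$ are
  points of degree~$2$ with residue fields $k_0(\sqrt{-\lambda})$ and
  $k_0(\sqrt{-1})$. Suppose $(-\lambda,X)_M\simeq(\lambda,c)_M$ with
  $c\in k^\times$, and write
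  \[
    \dv(c)+P_\infty=\sum_Pn_PP.
  \]
  As $M/k$ is a constant field extension, the valuation $v_P$ extends to
  $M$ with the same value group, and with residue field
  $k_0(P)(\sqrt{a_1},\sqrt{a_2})$. Comparing the tame symbols of the two
  quaternion algebras, we see that $(-\lambda)^{v_P(X)}\lambda^{v_P(c)}$
  is a square in this residue field. Now $-\lambda$ is a square at $P_0$
  and $-1$ is a square at $P_\infty$. So, for every $P$, this element is
  $\lambda^{n_P}$ up to a square. By~\eqref{eq:degrees}, each
  $n_P\deg P$ is then divisible by $4$. This is impossible, because
  $\sum n_P\deg P=\deg P_\infty=2$.
\end{proof}

\begin{example}[Index $4$]
  \label{four.ex}
  Order $k$ arbitrarily and take $a_3=1$, so that $k[\alpha_3]=k\times k$,
  $N=M\times M$ and $N_0=M$. The element $f=(1,X)$
  satisfies~\eqref{eq:f} by Lemma~\ref{conic.lem}(a), and
  $f\iota(f)=X$. The algebra $A$ of Section~\ref{family.section} has
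  index~$4$. Condition~(ii) of Theorem~\ref{main.thm} holds by
  Proposition~\ref{pfister.prop}, and condition~(iii) by
  Proposition~\ref{obstruction.prop} and Lemma~\ref{conic.lem}(b).
\end{example}

To reach index~$8$, we replace $1$ and $X$ by two generic elements that
are sums of two squares over $E$, and make them Galois conjugate.

\begin{example}[Index $8$]
  \label{eight.ex}
  View $E\times E$ as an affine space over $k$, and let $S$ be the
  subvariety of pairs $(u,u')$ for which $\nu(u,u')=u^2+u'^2$ is a
  nonzero scalar. Over an algebraic closure of $k$, it is given by
  \[
    u_1^2+u_1'^2=\dots=u_8^2+u_8'^2\neq0,
  \]
  hence is isomorphic to $\mathbb G_m^9$. Thus $S$ is smooth and
  geometrically integral. By Lemma~\ref{conic.lem}(a), there are points
  $s_1,s_2\in S(k)$ with $\nu(s_1)=1$ and $\nu(s_2)=X$.

  Let $Z=k(S\times S)$, let $\iota$ be the automorphism of $Z$ that
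  exchanges the two factors, and let $k_1$ be its fixed field, so that
  $Z=k_1(\sqrt{a_3})$ for some $a_3\in k_1^\times$. Let $f\in Z^\times$
  be the function $\nu$ on the first factor. By the definition of $S$,
  it is a sum of two squares in $E\otimes_kZ$. Expansion in local
  parameters at $(s_1,s_2)$ gives an embedding
  \[
    Z\subset\widehat k=k((t_1))\cdots((t_{18})).
  \]
  It maps $f\iota(f)$ to a power series with constant term $X$, which is
  therefore $X$ times a square. The field $\widehat k$ is real, and any
  of its orderings induces an ordering of $k_1$ with $a_1,a_2,a_3>0$ and
  $\lambda<0$.

  We may thus apply Section~\ref{family.section} with $k_1$ as base
  field. Here $N=M\otimes_kZ$ is a field, since it embeds in
  $\widehat M=M((t_1))\cdots((t_{18}))$. So $\ind A=8$, and
  condition~(ii) holds by Proposition~\ref{pfister.prop}. If
  condition~(iii) fails, Proposition~\ref{obstruction.prop} yields
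  $c\in k_1^\times$ with
  $(-\lambda,X)_{\widehat M}\simeq(\lambda,c)_{\widehat M}$. Up to a
  square in $\widehat k$, the element $c$ is the product of some
  $c_0\in k^\times$ and a monomial in the $t_i$. By Springer's
  theorem~\cite[Ch.~VI, \S1]{Lam}, there is a $W(M)$-algebra
  homomorphism $W(\widehat M)\to W(M)$ that maps each $\qf{t_i}$ to
  $\qf1$. Applying it to the norm forms, we get
  $(-\lambda,X)_M\simeq(\lambda,c_0)_M$, contrary to
  Lemma~\ref{conic.lem}(b).
\end{example}

The proof of Theorem~\ref{main.thm} is now complete.

\begin{remarks}
  (1) The algebra with involution of Example~\ref{four.ex} is defined
  over the rational function field $F_0=\mq(X,Y,x_1,x_2,x_3)$, and
  Theorem~\ref{main.thm} already holds over $F_0$. Indeed, the index is
  still $4$, the proof of Proposition~\ref{pfister.prop} is unchanged,
  and every odd-degree extension of $F_0$ embeds in an odd-degree
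  extension of $F$.
  \smallbreak

  \noindent(2) In both examples $A$ is Brauer-equivalent to a product of
  three quaternion algebras. The argument of~\cite[Rem.~1.4]{QT}
  therefore applies to them: the invariants $e_1$, $e_2$, $e_3$ of
  $\sigma$ vanish, and they are counterexamples to Garibaldi's
  conjecture~\cite[(16.1)]{G}.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{ART}
S.~A. Amitsur, L.~H. Rowen, and J.-P. Tignol,
\emph{Division algebras of degree $4$ and $8$ with involution},
Israel J. Math. \textbf{33} (1979), 133--148.

\bibitem{BPQ}
E.~Bayer-Fluckiger, R.~Parimala, and A.~Qu\'eguiner-Mathieu,
\emph{Pfister involutions},
Proc. Indian Acad. Sci. Math. Sci. \textbf{113} (2003), 365--377.

\bibitem{Becher}
K.~J. Becher,
\emph{A proof of the Pfister factor conjecture},
Invent. Math. \textbf{173} (2008), 1--6.

\bibitem{G}
S.~Garibaldi,
\emph{Orthogonal involutions on algebras of degree $16$ and the Killing
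form of $E_8$}, with an appendix by K.~Zainoulline,
Contemp. Math. \textbf{493} (2009), 131--162.

\bibitem{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol,
\emph{The book of involutions},
Amer. Math. Soc. Colloq. Publ., vol.~44, 1998.

\bibitem{Lam}
T.~Y. Lam,
\emph{Introduction to quadratic forms over fields},
Grad. Stud. Math., vol.~67, Amer. Math. Soc., 2005.

\bibitem{QTdeg8}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol,
\emph{Cohomological invariants for orthogonal involutions on degree $8$
algebras}, J. K-Theory \textbf{9} (2012), 333--358.

\bibitem{QTouter}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol,
\emph{Outer automorphisms of classical algebraic groups},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 113--141.

\bibitem{QT}
A.~Qu\'eguiner-Mathieu and J.-P. Tignol,
\emph{Orthogonal involutions on central simple algebras and function
fields of Severi--Brauer varieties}, arXiv:1807.07045 (2018).

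\bibitem{STW}
D.~B. Shapiro, J.-P. Tignol, and A.~R. Wadsworth,
\emph{Witt rings and Brauer groups under multiquadratic extensions, II},
J. Algebra \textbf{78} (1982), 58--90.

\bibitem{Siv1}
A.~S. Sivatski,
\emph{Nonexcellence of multiquadratic field extensions},
J. Algebra \textbf{275} (2004), 859--866.

\bibitem{Siv2}
A.~S. Sivatski,
\emph{On some elements of the Brauer group of a conic},
Zap. Nauchn. Sem. POMI \textbf{338} (2006), 227--241.

\end{thebibliography}

\end{document}
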